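# The homology of affine Deligne–Lusztig varieties in the affine Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a split group over a local function field. For every dominant coweight $\lambda$ and every $\sigma$-conjugacy class $[b]$, we compute the Iwahori-invariant homology of $X_{\le\lambda}(b)$ with intersection cohomology coefficients, in each degree and each weight. The answer is the cohomology of a dual Borel subgroup with coefficients in an explicit Koszul complex. The bridge to the dual group is an element with finite Coxeter part attached to $[b]$. We deduce that this homology is pure for all $\lambda$ and $b$ exactly when every simple factor of $G$ has type $A_1,\dots,A_4$ or $B_2$. For $\mathrm{GL}_6$ we exhibit a $12$-dimensional affine Deligne–Lusztig variety with nonzero $H_9$.

## 1. Introduction

### 1.1. Classical and affine Deligne–Lusztig varieties

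Deligne and Lusztig introduced their varieties for the sake of their cohomology. The affine analogues model isogeny classes in the reduction of Shimura varieties and of moduli of shtukas, and far less is known explicitly about their cohomology. For the closed variety $X_{\le\lambda}(b)$ in the affine Grassmannian, the following is known.

- There is a formula for the dimension [GHKR1, Vi].
- The top homology is governed by the Chen–Zhu formula: a weight multiplicity of the dual group counts the $J_b(F)$-orbits of top-dimensional components [XZ, HV, Nie, ZZ].
- In the affine flag variety, the reduction method of [He] cuts every affine Deligne–Lusztig variety into iterated $\mathbb A^1$- and $\mathbb G_m$-fibrations over classical ones. He, Nie and Yu [HNY] showed that one piece suffices for elements with finite Coxeter part; see also [SSY, NSY]. In general there are many pieces. Class polynomials count them, but do not see the boundary maps between them.

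This leaves two questions. What are the remaining homology groups? Are they pure? The second is the analogue of the conjecture that Goresky, Kottwitz and MacPherson made for affine Springer fibers [GKM].

### 1.2. Main result

Let $F=\mathbb F_q((\varpi))$, let $G$ be split and adjoint, and put $\Lambda=\bar{\mathbb Q}_\ell$. Let $I_b^+$ be a pro-$p$ Iwahori subgroup of the $\sigma$-centralizer $J_b(F)$. Set
$$\mathbb H_n(\lambda,b)=H_n(X_{\le\lambda}(b),\mathrm{IC}_\lambda)^{I_b^+}.$$
For minuscule $\lambda$ the coefficients are constant.

Let $\nu$ be the Newton point of $b$. Let $\lceil\nu\rceil$ be the smallest coweight $\ge\nu$ in the class $\kappa(b)\in\pi_1(G)$. Let $J$ index the simple coroots occurring in $\lceil\nu\rceil-\nu$. Put $d=\langle\rho,\lambda-\nu\rangle-\frac12|J|$, which is the dimension of $X_{\le\lambda}(b)$ when this variety is nonempty.

Let $\hat B$ be the negative Borel subgroup of the dual group $\hat G$, with nilradical $\mathfrak n$. Let $N_j$ be the coordinate of $N\in\mathfrak n$ on the $j$-th simple root line. Define $\chi_j:\hat B\to\mathbb G_m$ by $(\mathrm{Ad}(g)N)_j=\chi_j(g)N_j$. Put
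$$\hat B_J=\{g\in\hat B;\ \chi_j(g)=q\text{ for }j\in J\},\qquad \mathfrak n_J=\{N\in\mathfrak n;\ N_j=0\text{ for }j\in J\}.$$
Let $K_J$ be the Koszul complex of the $\hat B$-equivariant map
$$\hat B_J\times\mathfrak n\to\mathfrak n_J,\qquad (g,N)\mapsto\mathrm{Ad}(g)N-qN.$$
It is a direct sum of complexes $K_{J,m}$, where
$$K_{J,m}^{-i}=\mathcal O(\hat B_J)\otimes\mathrm{Sym}^{m-i}\mathfrak n^*\otimes\textstyle\bigwedge^i\mathfrak n_J^*.$$

**Theorem 1.1** (see Theorem 2.2). *Suppose $\kappa(b)=\kappa(\varpi^\lambda)$. Only even weights occur in $\mathbb H_*(\lambda,b)$, and for all integers $a,i$,*
$$\mathrm{gr}^W_{-2a}\,\mathbb H_{2a+i}(\lambda,b)\ \cong\ \mathrm{Ext}^{-i}_{\hat B}\bigl(V_\lambda,\ K_{J,d-a}\otimes\Lambda_{\lceil\nu\rceil}\bigr).$$
*Both sides are finitely generated modules over the representation ring of $\hat G_{\rm ad}$, and the isomorphism is linear over it.*

For $a=d$ and $i=0$, the right side has generic rank $\dim V_\lambda(\lceil\nu\rceil)$ over $\mathcal O(\hat T\cap\hat B_J)$. This is the multiplicity in the Chen–Zhu formula.

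**Theorem 1.2.**

1. *If every simple factor of $G$ has type $A_1,A_2,A_3,A_4$ or $B_2$, then $\mathbb H_n(\lambda,b)$ is pure of weight $-n$ for all $\lambda,b,n$. It vanishes for odd $n$.*
2. *For every other $G$ there are $\lambda$ and $b$, with $\nu$ regular, such that $\mathbb H_*(\lambda,b)$ has a nonzero class of odd degree and even weight.*
3. *For $\mathrm{GL}_n$, the full homology $H_*(X_{\le\lambda}(b),\mathrm{IC}_\lambda)$ is pure for all $\lambda,b$ if and only if $n\le5$.*

**Theorem 1.3.** *For $\mathrm{GL}_6$, let $\lambda=(12,10,8,4,2,0)$ and $b=\varpi^{(10,10,6,6,2,2)}$. Then $H_9(X_{\le\lambda}(b),\mathrm{IC}_\lambda)$ contains a nonzero class of weight $-8$. Consequently, an unramified restriction of scalars of $\mathrm{GL}_6$ of degree $12$ has a minuscule affine Deligne–Lusztig variety with $H_9(-,\Lambda)\ne0$. That variety has no paving by affine spaces.*

The closest earlier work is Zhu's tame categorical local Langlands correspondence [Zh]. It expresses such cohomology through Ext groups of ind-coherent sheaves on the stack of Langlands parameters; see also [BCHN, Hel]. Theorem 1.1 is of a Koszul dual nature, and we do not use [Zh]. It gives one explicit complex for each $b$ and separates weight from degree. The excess dimension behind Theorem 1.2(2) was observed for Borel subgroups of large rank by Hellmann and Zhu.

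We treat only split groups in equal characteristic, and we do not determine the action of the whole Iwahori–Hecke algebra of $J_b(F)$.

### 1.3. Strategy

In §3 we represent $[b]$ by a straight element $w$ whose braid is conjugate to the Bernstein lift of $t^{\lfloor\nu\rfloor}c$. Here $c$ is a partial Coxeter element, so this is an element of the kind studied in [HNY].

In §4 we identify $\mathbb H_*(\lambda,b)$ with a Hochschild homology group of the category of Iwahori-constructible sheaves. Weights reduce its computation to pure complexes. The Arkhipov–Bezrukavnikov–Ginzburg equivalence then turns it into a trace on the Springer resolution.

In §5 we compute this trace. The key point is that, on the Levi subgroup of type $J$, it is a line bundle on the Steinberg component. In §6, purity becomes the question of whether $K_J$ is a resolution.

## 2. Preliminaries

### 2.1. The group and its $\sigma$-conjugacy classes

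Let $\breve F=\bar{\mathbb F}_q((\varpi))$, with ring of integers $\breve{\mathcal O}$ and Frobenius $\sigma$. Fix $T\subset B\subset G$. Let $\mathbb S$ index the simple roots $\alpha_j$, the simple coroots $\alpha_j^\vee$ and the fundamental weights $\omega_j$.

Put $K=G(\breve{\mathcal O})$ and $\mathrm{Gr}=G(\breve F)/K$. Let $I\subset K$ be the preimage of $B$, with pro-unipotent radical $I^+$. In $\tilde W=X_*(T)\rtimes W$, the element $t^\mu$ acts as translation by $\mu$. The alcove $\mathfrak a$ of $I$ is given by $-1<\alpha<0$ for all positive roots $\alpha$.

Statements about $\mathrm{GL}_n$ reduce to $\mathrm{PGL}_n$, since corresponding components of their Grassmannians are universally homeomorphic.

Set $\lfloor\nu\rfloor=\lceil\nu\rceil-\sum_{j\in J}\alpha_j^\vee$. Then
$$\lfloor\nu\rfloor-\nu=\sum_{j\in J}a_j\alpha_j^\vee\qquad\text{with }-1<a_j<0 .$$
The classification of $\sigma$-conjugacy classes gives the following [Ch, Ko].

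(a) *We have $\langle\alpha_j,\nu\rangle=0$ for $j\in J$, and $|J|$ is the defect of $b$. In particular $d$ is an integer when $\kappa(b)=\kappa(\varpi^\lambda)$.*

### 2.2. Homology

Fix $q^{1/2}\in\Lambda$ and write $\{1\}=[1](\frac12)$. Let $\mathcal S(V)$ be the Satake sheaf of a representation $V$ of $\hat G$. Put $\mathrm{IC}_\lambda=\mathcal S(V_\lambda)\{-\langle2\rho,\lambda\rangle\}$.

The variety $X_{\le\lambda}(b)$ consists of the $x\in\mathrm{Gr}$ with $\mathrm{inv}(x,b\sigma x)\le\lambda$. We pull $\mathrm{IC}_\lambda$ back along this relative position and set
$$H_n(X_{\le\lambda}(b),\mathrm{IC}_\lambda)=\varinjlim_Z H^n(X_{\le\lambda}(b)\cap Z,\mathrm{IC}_\lambda)^*.$$
Here $Z$ runs over closed finite unions of $I$-orbits. This is a smooth representation of $J_b(F)$ with a weight filtration.

### 2.3. The braid group

Let $\mathbb B$ be generated by the $T_w$ for $w\in\tilde W$, with $T_wT_{w'}=T_{ww'}$ when lengths add. Let $\mu\mapsto\theta_\mu$ be the homomorphism with $\theta_\mu=T_{t^\mu}$ for dominant $\mu$.

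Call a wall crossing positive if the corresponding positive root increases. To a gallery from $x\mathfrak a$ to $x'\mathfrak a$, attach the product of the factors $T_s$ for its positive crossings and $T_s^{-1}$ for its negative crossings. Multiply this by the length-zero factor of $x^{-1}x'$.

The result $\Theta(x,x')\in\mathbb B$ does not depend on the gallery. This is the alcove walk theorem [Gö], whose proof uses only the braid relations. We have
$$\Theta(x,x')\Theta(x',x'')=\Theta(x,x''),\qquad \Theta(1,t^\mu u)=\theta_\mu T_u\quad(u\in W).$$

### 2.4. The Springer resolution

Put $\mathfrak X=\mathfrak n/\hat B$. The line bundle $\mathcal O(\mu)$ is attached to the character $\mu$ of $\hat B$. We grade sheaves so that linear functions on $\mathfrak n$ have degree $2$, and $\{1\}$ lowers degrees by one.

Let $\hat P_j$ be the minimal parabolic subgroup of type $j$. Let $\mathfrak Z_j$ be the reduced stack of pairs $(N,p)\in\mathfrak n\times\hat P_j$ with $\mathrm{Ad}(p)^{-1}N\in\mathfrak n$, modulo $\hat B\times\hat B$. It has two proper maps $p_1,p_2$ to $\mathfrak X$. It is a hypersurface, the union of the diagonal and the locus $N_j=0$. By [BR], the formulas
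$$T_{s_j}=p_{1*}p_2^*\{1\},\qquad\theta_\mu=\mathcal O(\mu)\otimes-$$
define an action of $\mathbb B$ by Fourier–Mukai kernels, up to isomorphism.

On $\mathfrak Z_j$, multiplication by $N_j$ factors through the diagonal. This gives:

(a) *There are maps of kernels $\theta_{\alpha_j^\vee}\{-1\}\to T_{s_j}\to\mathrm{id}\{1\}$ whose composite is $N_j$. Both are isomorphisms over the regular nilpotent elements.*

Let $\Phi$ be a functor with graded kernel $\mathcal K$. Let $\mathrm{Tr}(\Phi)$ be the derived global sections of the pullback of $\mathcal K$ along $\mathfrak X\to\mathfrak X\times\mathfrak X$, $N\mapsto(N,qN)$. This is the categorical trace of $\Phi\circ\phi^*$, where $\phi(N)=q^{-1}N$. We use the following standard properties [BFN, GKRV].

(b) *For any generating family of graded perfect complexes $\mathcal T$, the complex $\mathrm{Tr}(\Phi)$ is the Hochschild complex of the family with coefficients in $\mathrm{RHom}(\mathcal T,\Phi\phi^*\mathcal T')$. If $\Phi$ is $\mathrm{Rep}\,\hat G$-linear, tensoring with a representation $E$ acts on the trace as multiplication by $\mathrm{tr}(g,E)$, where $g$ is the element carrying $N$ to $qN$.*

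(c) *$\mathrm{Tr}(\Phi)$ is unchanged when $\Phi$ is conjugated by an element of $\mathbb B$.*

### 2.5. Pure complexes

Let $\mathrm{Av}$ be the right adjoint to the inclusion of the complexes on $\mathrm{Gr}$ that are constructible for the $I$-orbits. Costandard convolution is
$$\nabla_w*\mathcal F=\mathrm{Av}(\dot w_*\mathcal F)\{\ell(w)\}.$$

Let $\mathcal P$ be the category of finite sums of $\{n\}$-shifts of intersection complexes of $I$-orbits, with Hom complexes taken over $\bar{\mathbb F}_q$. It is stable under $-*\mathcal S(V)$. We use the following from [BY, §3].

(a) *For $P,P'\in\mathcal P$, Frobenius acts on $\mathrm{Ext}^m(P,P')$ by the scalar $q^{m/2}$. Its only eigenvalue on $\mathrm{Ext}^m(P,\nabla_w*P')$ is $q^{m/2}$. These groups satisfy parity vanishing.*

The next theorem is our main external input.

**Theorem 2.1** ([ABG], [MR]). *There is a graded functor $P\mapsto\mathcal T_P$ from $\mathcal P$, with morphisms $\mathrm{Ext}^\bullet$, to graded perfect complexes on $\mathfrak X$, with the following properties.*

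1. *The $\mathcal T_P$ generate.*
2. *The functor is $\mathrm{Rep}\,\hat G$-linear: $\mathcal T_{P*\mathcal S(V)}\cong\mathcal T_P\otimes V$.*
3. *For $w\in\tilde W$, the complex $\mathrm{RHom}(\mathcal T_P,T_w\mathcal T_{P'})$ lies in cohomological degree $0$. As a graded space it is $\mathrm{Ext}^\bullet(P,\nabla_w*P')$, naturally in $P,P'$ and compatibly with (2). For $w=1$ this identification is given by the functor.*

The $\mathcal T_P$ are the tilting exotic sheaves. Part (3) for general $w$ is read off from the construction in [MR], as follows.

Equivariant cohomology and Kostant–Whittaker reduction embed, respectively, the $I$-equivariant pure complexes and the tilting sheaves on the Grothendieck resolution fully faithfully in one category of modules. There, convolution with $\mathrm{IC}_s$ and the coherent reflection functor both become tensor product with the same Soergel bimodule. The length-zero elements correspond, and $\mathcal S(V)$ corresponds to $V$ by [BF]. Both $\nabla_s$ and $T_s$ are cones of the unit map. So the two sides of the equivariant form of (3) are computed by the same Rouquier complex. Setting the equivariant parameters to zero gives (3).

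### 2.6. Statement of the main result

Each representation $E$ of $\hat G_{\rm ad}$ gives an endomorphism $S_E$ of $\mathbb H_*(\lambda,b)$, defined in §4.2. These are the $S$-operators of V. Lafforgue and Xiao–Zhu, in the categorical form of [GKRV].

**Theorem 2.2.** *There is an isomorphism as in Theorem 1.1 under which $S_E$ is multiplication by the function $g\mapsto\mathrm{tr}(g,E)$ on $\hat B_J$.*

The finite generation in Theorem 1.1 follows, since $\hat G\times^{\hat B}\hat B_J\to\hat G$ is proper.

## 3. The element with finite Coxeter part

Put $\mu=\lfloor\nu\rfloor$ and $r=|J|$. Fix a Coxeter element $c=s_{j_1}\cdots s_{j_r}$ of $W_J$.

**Proposition 3.1.** *There is a conjugate $w$ of $t^\mu c$ with the following properties.*

1. *$w$ moves a point $v_0\in\mathfrak a$ to $v_0+\nu_0$, where $\nu_0\in W\nu$ is fixed by the linear part of $w$. Moreover $\dot w\in[b]$ and $\ell(w)=\langle2\rho,\nu\rangle$.*
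2. *$T_w$ is conjugate in $\mathbb B$ to $\theta_\mu T_c$.*

*Proof.* Put $x=t^\mu c$. By §2.1(a), $c$ fixes $\nu$. The image of $1-c$ is spanned by the $\alpha_j^\vee$ with $j\in J$, so it contains $\mu-\nu$. Hence the set $A=\{v;\ xv=v+\nu\}$ is nonempty. It is an affine space under the fixed space of $W_J$.

The positive roots made negative by $c$ are $\beta_j=\omega_j-c^{-1}\omega_j$ for $j\in J$. For $v\in A$,
$$\langle\beta_j,v\rangle=\langle\omega_j,v-cv\rangle=\langle\omega_j,\mu-\nu\rangle=a_j\in(-1,0).\tag{3.1}$$

We claim that no affine root hyperplane contains $A$. A root outside the subsystem $\Phi_J$ is nonconstant on $A$. A $c$-orbit in $\Phi_J$ sums to zero, so it contains some $\beta_j$. The value $\langle\beta,v\rangle$ modulo $\mathbb Z$ is constant along the orbit, because $cv=v+\nu-\mu$. By (3.1) it is nonzero. This proves the claim.

Choose $v\in A$ inside an alcove $y\mathfrak a$, and put $w=y^{-1}xy$. Then $w$ has the Newton and Kottwitz invariants of $b$. The number of hyperplanes separating $v$ from $v+k\nu=x^kv$ is $k\ell(w)$. It is also asymptotic to $k\langle2\rho,\nu\rangle$. This proves (1).

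For (2), write
$$\theta_\mu T_c=\Theta(1,y)\,\Theta(y,xy)\,\Theta(xy,x).$$
As $\nu$ is dominant, all crossings from $v$ to $v+\nu$ are positive. So the middle factor is $T_w$.

By (3.1), no hyperplane separating $\mathfrak a$ from $y\mathfrak a$ has gradient $\beta_j$. Hence $x$ preserves the orientation of each separating hyperplane, and $\Theta(x,xy)=\Theta(1,y)$. The last factor is therefore the inverse of the first. ∎

In type $A$, this is the familiar description of torus knots by Coxeter braids; compare [GN].

From now on $b=\dot w\in G(F)$, and $I_b^+=I^+\cap J_b(F)$.

## 4. The homology as a trace

### 4.1. A Lang map

Let $G_e$, for $e>0$, be the Moy–Prasad subgroups at $v_0$. The largest one is $I^+$. Put $G'_e=G_e\cap bG_eb^{-1}$. This group acts on $G_e$ on the right by
$$z\cdot h=(b^{-1}h^{-1}b)\,z\,\sigma(h).$$
The following lemma is a form of the theory of fundamental alcoves in [GHKR2].

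**Lemma 4.1.** *This action is transitive.*

*Proof.* On the vector group $G_e/G_{e+}$, the element $h$ acts as translation by $\sigma(h)-\mathrm{Ad}(b)^{-1}h$. We show that every translation occurs.

Conjugation by $b$ changes the depth of an affine root subgroup with gradient $\alpha$ by $\langle\alpha,\nu_0\rangle$.

- On the root spaces where $\mathrm{Ad}(b)^{-1}$ raises depth, the term $\sigma(h)$ gives every element.
- Where $\mathrm{Ad}(b)$ raises depth, take $h=\mathrm{Ad}(b)z^{-1}$ to obtain $z$.
- On the remaining summand, $\mathrm{Ad}(b)$ preserves depth, and Lang's theorem applies.

So each element of $G_e$ can be moved into $G_{e+}$. Iterating and passing to the limit proves the lemma. ∎

### 4.2. Hochschild homology

Consider the $\mathcal P$-bimodule
$$\mathsf B(P,P')=\mathrm{RHom}\bigl(P*\mathrm{IC}_\lambda,\ (b\sigma)_*P'\bigr).$$

**Proposition 4.2.** *There is a Frobenius-equivariant isomorphism $HH_n(\mathcal P,\mathsf B)\cong\mathbb H_n(\lambda,b)$.*

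*Proof.* Fix $Z$ as in §2.2. Let $\mathcal P_Z$ consist of the objects supported on $Z$, and put $X_Z=X_{\le\lambda}(b)\cap Z$. Let $\mathcal I$ be the pullback of $\mathrm{IC}_\lambda$ to $Z\times Z$ along $(x,x')\mapsto\mathrm{inv}(x,b\sigma x')$. Proper base change and Verdier duality give
$$\mathsf B(P,P')=\mathrm{RHom}(P\boxtimes\mathbb DP',\mathbb D\mathcal I).$$

The objects $P\boxtimes\mathbb DP'$ generate the complexes constructible for the $I\times I$-orbits, and their Hom complexes satisfy the Künneth formula. By Morita theory, the bar construction on $\mathsf B$ with values in these objects realizes the average $\mathrm{Av}(\mathbb D\mathcal I)$ for $I^+\times I^+$.

Apply $R\Gamma(Z,\Delta^!-)$, where $\Delta$ is the diagonal. This functor sends $P\boxtimes\mathbb DP'$ to $\mathrm{RHom}(P',P)$. We obtain
$$HH(\mathcal P_Z,\mathsf B)=R\Gamma(Z,\Delta^!\mathrm{Av}\,\mathbb D\mathcal I)\longrightarrow R\Gamma(Z,\Delta^!\mathbb D\mathcal I)=R\Gamma(X_Z,\mathrm{IC}_\lambda)^*.\tag{4.1}$$
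This map is defined over $\mathbb F_q$ and is compatible with enlarging $Z$. It suffices to show that it is an isomorphism onto the $I_b^+$-invariants.

Choose $e$ so that $G_e$ acts trivially on $Z$. Put $U=I^+/G_e$ and $f=\dim U$. The dual of (4.1) is the Gysin map of the fiber $u=u'=1$,
$$R\Gamma(X_Z,\mathrm{IC}_\lambda)\to R\Gamma_c\bigl(Z\times U\times U,\ \mathcal I(ux,u'x)\bigr)[4f](2f).$$
Use the variables $ux$, $u$ and $z=\sigma(u'u^{-1})$. This change of variables is a universal homeomorphism. After integrating out $u$, the target becomes $R\Gamma_c(U,L)[2f](f)$. Here $L$ is the complex with stalks
$$L_z=R\Gamma(X_{\le\lambda}(bz)\cap Z,\mathrm{IC}_\lambda).$$

The connected unipotent group $\tilde U=(I^+\cap bI^+b^{-1})/G'_e$ acts transitively on $U$ by Lemma 4.1. The same lemma, applied to $G_e$, shows that the stabilizer of $1$ is the finite image $\Gamma$ of $I_b^+$. So $\tilde U\to U$ is a $\Gamma$-covering up to universal homeomorphism.

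If $bz=h^{-1}b\sigma(h)$, then $h$ identifies $X_{\le\lambda}(bz)\cap Z$ with $X_Z$. Hence $L$ becomes constant on $\tilde U$, with the natural action of $\Gamma$ as monodromy. Since $\tilde U$ is an affine space, the Gysin map is the projection onto the $\Gamma$-coinvariants. Dualizing proves the claim. ∎

Let $E$ be a representation of $\hat G_{\rm ad}$. Convolution with $\mathcal S(E)$ is an endofunctor of $\mathcal P$. Through the commutativity constraint and the Weil structure of $\mathcal S(E)$, it maps $\mathsf B(P,P')$ to $\mathsf B(P*\mathcal S(E),P'*\mathcal S(E))$. We define $S_E$ to be the induced endomorphism of Hochschild homology.

### 4.3. Weights

**Proposition 4.3.** *The space $\mathrm{gr}^W_{-e}\mathbb H_{e+i}(\lambda,b)$ is the part of internal degree $2\langle\rho,\lambda-\nu\rangle-e$ in*
$$H^{-i}\,\mathrm{Tr}(\theta_\mu T_c\otimes V_\lambda^*).$$
*The operator $S_E$ corresponds to multiplication by $\mathrm{tr}(g,E)$.*

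*Proof.* By the definition of $\nabla_w$,
$$\mathsf B(P,P')=\mathrm{RHom}\bigl(P*\mathcal S(V_\lambda),\nabla_w*\sigma_*P'\bigr)\{\langle2\rho,\lambda\rangle-\ell(w)\}.$$
By §2.5(a), the cohomology of $\mathsf B$ and of the Hom complexes of $\mathcal P$ is pure. After shifting the generators it lies in even degrees, so no Koszul signs intervene.

Filter the Hochschild complex by bar degree. The first page of the spectral sequence is the Hochschild complex of the graded category $\mathrm{Ext}^\bullet$, with coefficients in $H^\bullet\mathsf B$. A class of degree $m$ in bar degree $i$ has weight $m$ and total degree $m-i$. The higher differentials change $m$ and commute with Frobenius, so they vanish. Thus $\mathrm{gr}^W_{-e}\mathbb H_{e+i}$ is the degree $-e$ part of $HH_i(\mathrm{Ext}^\bullet,H^\bullet\mathsf B)$. This identification is compatible with $S_E$.

The functor $\sigma_*$ fixes the objects of $\mathcal P$ and acts on $\mathrm{Ext}^m$ by $q^{-m/2}$. The functor $\phi^*$ acts in the same way on the $\mathcal T_P$. By Theorem 2.1, the bimodule $H^\bullet\mathsf B$ is therefore
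$$\mathrm{RHom}(\mathcal T_P\otimes V_\lambda,\ T_w\phi^*\mathcal T_{P'})\{2\langle\rho,\lambda-\nu\rangle\}.$$
Now apply §2.4(b), then Proposition 3.1(2) and §2.4(c). ∎

## 5. Computing the trace

### 5.1. Passing to a Levi subgroup

Let $\hat P\supset\hat B$ be the parabolic subgroup of type $J$, with Levi subgroup $\hat M$. Let $\mathfrak p$ and $\mathfrak m$ be their Lie algebras. Put $\mathfrak X_M=\mathfrak n_M/\hat B_M$.

Let $\mathcal Z_M$, $\mathcal Z_P$ and $\mathcal Z$ be the derived fixed points of $q$ on $\mathfrak m/\hat M$, $\mathfrak p/\hat P$ and $\mathfrak X_M$ respectively. Each classifies pairs $(g,N)$ with $\mathrm{Ad}(g)N=qN$.

In $\mathcal Z_M$ the element $N$ is nilpotent. The pairs with $N$ in a given orbit form a variety of dimension $\dim\hat M$, and there are finitely many orbits. So $\mathcal Z_M$ is an underived complete intersection, with trivial dualizing complex.

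For the group $\hat M$, form the composite correspondence
$$\mathfrak W=\mathfrak Z_{j_1}\times_{\mathfrak X_M}\cdots\times_{\mathfrak X_M}\mathfrak Z_{j_r}.$$
Let $Y$ be its derived intersection with the graph of $q$. There is a proper map $\pi:Y\to\mathcal Z_M$. Put
$$\mathcal A=\pi_*\mathcal O_Y(\mu)\{r\}.$$
For representations $E$ of $\hat M$, the trace of $\theta_\mu T_c\otimes E$ on $\mathfrak X_M$ is $R\Gamma(\mathcal Z_M,\mathcal A\otimes E)$.

The stack $\mathfrak X$ and the correspondences $\mathfrak Z_j$ for $j\in J$ arise from those for $\hat M$ by base change along $\mathfrak p/\hat P\to\mathfrak m/\hat M$. Fixed points commute with fiber products. So, writing $f:\mathcal Z_P\to\mathcal Z_M$, base change gives
$$\mathrm{Tr}(\theta_\mu T_c\otimes V_\lambda^*)=R\Gamma(\mathcal Z_P,f^*\mathcal A\otimes V_\lambda^*).\tag{5.1}$$

### 5.2. The support of $\mathcal A$

Cohen–Macaulay properties of such sheaves are predicted in [BCHN, Zh]. We need the following case.

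**Lemma 5.1.** *The complex $\mathcal A$ is a sheaf in degree $0$. Each of its associated points is a generic point of $\mathcal Z_M$ at which $N$ is regular in $\mathfrak m$.*

*Proof.* We may check this on the scheme of pairs $(g,N)$, after pullback along the étale cover $Z(\hat M)^\circ\times\hat M_{\rm der}\to\hat M$. There $\mathcal A$ is pulled back from the corresponding complex for $\hat M_{\rm der}$. So we may assume that $\hat M=\hat G$, $J=\mathbb S$ and $\nu=0$.

By Proposition 3.1, $\Phi=\theta_\mu T_c$ then equals $\Theta T_w\Theta^{-1}$ for some $\Theta\in\mathbb B$, and $\ell(w)=0$.

(a) *Both $\mathcal A$ and $\mathcal A^\vee=R\mathcal Hom(\mathcal A,\mathcal O)$ lie in degrees $\le0$.*

It suffices to check this after applying $R\Gamma(-\otimes E)$ for all representations $E$. We use §2.4(b). A Hochschild complex lies in degrees $\le0$ when its Hom complexes and its coefficients lie in degree $0$.

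For $\mathcal A$, take the family $\Theta\mathcal T_P$. The coefficients are $\mathrm{RHom}(\mathcal T_P,T_w\mathcal T_{P'}\otimes E)$, which lie in degree $0$ by Theorem 2.1.

For $\mathcal A^\vee$, note that the graph of $q$ has relative dualizing complex $\omega_{\mathfrak X}^{-1}$. So $\omega_Y$ is the restriction of the relative dualizing complex of $p_1:\mathfrak W\to\mathfrak X$. Apply Grothendieck duality to $\pi$ and to $p_1$. It shows that $R\Gamma(\mathcal A^\vee\otimes E)$ is the trace of the functor
$$\mathcal F\mapsto\Phi(\mathcal F^\vee)^\vee\otimes E.$$
Take the family $(\Theta\mathcal T_P)^\vee$. The coefficients are now $\mathrm{RHom}(\mathcal T_{P'},T_w^{-1}\mathcal T_P\otimes E)$. Since $\ell(w)=0$, we have $T_w^{-1}=T_{w^{-1}}$, so these lie in degree $0$ as well. This proves (a).

As $\mathcal Z_M$ is Gorenstein, $\mathcal A=(\mathcal A^\vee)^\vee$ also lies in degrees $\ge0$. Thus $\mathcal A=\mathcal Hom(\mathcal A^\vee,\mathcal O)$ is a sheaf, and its associated points are generic points of $\mathcal Z_M$.

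(b) *The support of $\mathcal A$ has finite image in $\hat G/\!/\hat G$.*

The linear part of $w$ is a Coxeter element, so it has no nonzero fixed vector. Suppose $x\in X_{\le\lambda}(\dot w)$ lies in $I\varpi^\xi K/K$. The retraction onto the apartment centered at $\mathfrak a$ does not increase distances. Hence $|w\xi-\xi|\le|\lambda|$, which bounds $\xi$. So $X_{\le\lambda}(\dot w)$ is projective.

By Proposition 4.3, $\Gamma(\mathcal A\otimes E)$ is finite-dimensional for every $E$. Finitely many of these spaces generate $\mathcal A$, and (b) follows.

Finally, $w$ is an automorphism of $\mathfrak a$ with a unique fixed point. It therefore permutes the vertices of each simple factor transitively, so all factors have type $A$. In type $A$, the centralizer of a nilpotent $N$ is connected modulo the center. If $N$ is not regular, this centralizer contains a nontrivial torus commuting with a Jacobson–Morozov cocharacter of $N$. Multiplying $g$ by this torus shows that the corresponding components of $\mathcal Z_M$ have infinite image in $\hat G/\!/\hat G$. By (b), they are not in the support. ∎

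### 5.3. The Steinberg component

Let $\hat T^\circ\subset\hat T$ be the open set on which no root of $\hat M$ equals $1$, and no root other than the $\chi_j$ with $j\in J$ equals $q$. Let $\mathcal U\subset\mathcal Z$ be the open part over $\hat T^\circ$. Conjugate $g$ into $\hat T$ and eliminate the nonsimple coordinates of $N$. This gives
$$\mathcal U=\bigl\{(t,(N_j)_{j\in J})\in\hat T^\circ\times\mathbb A^J;\ (\chi_j(t)-q)N_j=0\bigr\}/\hat T.$$
The base change of $\mathcal Z_M$ along the étale map $\hat T^\circ/\hat T\to\hat M/\hat M$ has the same description. So $\mathcal U\to\mathcal Z_M$ is étale.

Let $\mathrm{St}\subset\mathcal U$ be the locus where $\chi_j(t)=q$ for all $j\in J$. On it, the $\chi_j$ are the only roots of $\hat M$ with value $q$. Hence $\iota:\mathrm{St}\to\mathcal Z_M$ is a closed immersion. Its image is the closure of the locus where $N$ is regular, and the preimage of this image in $\mathcal U$ is $\mathrm{St}$.

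**Proposition 5.2.** *We have $\mathcal A\cong\iota_*\mathcal O_{\mathrm{St}}(\lceil\nu\rceil)\{-r\}$.*

*Proof.* The stack $\mathcal U$ is reduced. By Lemma 5.1, $\mathcal A$ is therefore the direct image of a torsion-free sheaf on $\mathrm{St}$.

Write $\pi':\mathcal Z\to\mathcal Z_M$. The maps of §2.4(a), one for each $j\in J$, induce maps
$$\pi'_*\mathcal O(\lceil\nu\rceil)\{-r\}\to\mathcal A\to\pi'_*\mathcal O(\mu)\{r\}.$$
Their composite is multiplication by $\prod_{j\in J}N_j$, and both are isomorphisms where $N$ is regular.

Pull back to $\mathcal U$. The diagonal $\mathcal U\to\mathcal U\times_{\mathcal Z_M}\mathcal Z$ is open and closed. Taking the corresponding summands gives
$$\mathcal O_{\mathcal U}(\lceil\nu\rceil)\{-r\}\to\mathcal A|_{\mathcal U}\to\mathcal O_{\mathcal U}(\mu)\{r\}.$$
The composite is still $\prod N_j$. A regular nilpotent element lies in only one Borel subalgebra, so both maps are still isomorphisms where $N$ is regular. The second map is thus injective.

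Its image consists of sections supported on $\mathrm{St}$. By the equations of $\mathcal U$, these sections are exactly the multiples of $\prod N_j$. The composite shows that all these multiples are in the image. Hence $\mathcal A$ is
$$\Bigl(\prod_{j\in J}N_j\Bigr)\mathcal O_{\mathcal U}(\mu)\{r\}\cong\mathcal O_{\mathrm{St}}(\lceil\nu\rceil)\{-r\}.\qquad∎$$

### 5.4. Proof of Theorems 1.1 and 2.2

By (5.1), Proposition 5.2 and base change,
$$\mathrm{Tr}(\theta_\mu T_c\otimes V_\lambda^*)=R\Gamma\bigl(\mathrm{St}\times_{\mathcal Z_M}\mathcal Z_P,\ \mathcal O(\lceil\nu\rceil)\otimes V_\lambda^*\bigr)\{-r\}.$$

Modulo $\hat B_M$, the stack $\mathrm{St}$ is the transversal zero locus of $\mathrm{Ad}(g)N-qN$ on $(\hat B_M\cap\hat B_J)\times\mathfrak n_M$. Here the section takes values in $[\mathfrak n_M,\mathfrak n_M]$. Base change to $\mathcal Z_P$ adds the variables in the unipotent radical of $\hat P$ and in its Lie algebra $\mathfrak n_P$. It also imposes the $\mathfrak n_P$-component of the same equation.

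Now $\mathfrak n_J$ is an extension of $[\mathfrak n_M,\mathfrak n_M]$ by $\mathfrak n_P$. So the fiber product is the derived zero locus defining $K_J$, modulo $\hat B$. Therefore
$$\mathrm{Tr}(\theta_\mu T_c\otimes V_\lambda^*)=\mathrm{RHom}_{\hat B}(V_\lambda,K_J\otimes\Lambda_{\lceil\nu\rceil})\{-r\}.$$
This identification is linear over the invariant functions of $g$.

The summand $K_{J,m}$ sits in internal degree $r+2m$. By Proposition 4.3, it corresponds to the weight $-e$ with
$$e=2\langle\rho,\lambda-\nu\rangle-r-2m=2(d-m).$$
This proves both theorems. ∎

## 6. Purity

### 6.1. Proof of Theorem 1.2(1)

In the listed types, $\hat B$ has finitely many orbits on $\mathfrak n$ [Ka]. For fixed $N$, the solutions $g$ of $\mathrm{Ad}(g)N=qN$ lie in a coset of the stabilizer of $N$. So the zero locus in $\hat B_J\times\mathfrak n$ has dimension at most
$$\dim\hat B=\dim\hat B_J+\dim\mathfrak n-\dim\mathfrak n_J.$$
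Hence $K_J$ has cohomology only in degree $0$. The right side of Theorem 1.1 then vanishes for $i>0$. The left side vanishes for $i<0$, because the bar degree in §4.3 is nonnegative. ∎

### 6.2. The stable range

**Lemma 6.1.** *Let $\beta=\sum n_j\alpha_j^\vee$, and suppose that $\langle\alpha_j,\lambda\rangle\ge n_j$ for all $j$. Then $\mathrm{Ext}^{-i}_{\hat B}(V_\lambda,K_{J,m}\otimes\Lambda_{\lambda-\beta})$ is the $\beta$-weight space of $H^{-i}(K_{J,m})$.*

*Proof.* Dualizing the Verma presentation of $V_\lambda$ embeds $V_\lambda^*\otimes\Lambda_\lambda$ in $\mathcal O(\hat B/\hat T)$. Each weight of the cokernel is at least $(\langle\alpha_j,\lambda\rangle+1)\alpha_j^\vee$ for some $j$, so it is not $\le\beta$.

All weights of $K_J$ and of $\bigwedge\mathfrak n^*$ are $\ge0$. Hence the cokernel contributes nothing to $H^*(\mathfrak n,-\otimes K_{J,m}\otimes\Lambda_{-\beta})^{\hat T}$. We may thus replace $V_\lambda^*\otimes\Lambda_\lambda$ by $\mathcal O(\hat B/\hat T)$, and Shapiro's lemma finishes the proof. ∎

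### 6.3. Proof of Theorem 1.2(2)

Outside the listed types, the Dynkin diagram of $\hat G$ contains one of the five diagrams below. Grade the corresponding simple Lie algebra $\mathfrak l$ by giving its simple root spaces in $\mathfrak n$ the indicated degrees, in Bourbaki numbering. Let $\mathfrak b_0$ be the intersection of $\mathfrak l_0$ with $\mathrm{Lie}\,\hat B$.

| type | degrees | $\dim\mathfrak l_1$ | $\dim\mathfrak b_0$ |
|---|---|---|---|
| $A_5$ | $(1,0,1,0,1)$ | 8 | 7 |
| $B_3$ | $(0,1,0)$ | 6 | 5 |
| $C_3$ | $(1,0,1)$ | 5 | 4 |
| $D_4$ | $(0,1,0,0)$ | 8 | 7 |
| $G_2$ | $(0,1)$ | 4 | 3 |

Suppose two elements of $\mathfrak l_1$ are conjugate under $\hat B$. Project to the Levi subgroup and take terms of lowest degree. This shows that they are conjugate under the connected group with Lie algebra $\mathfrak b_0$. By the table, infinitely many $\hat B$-orbits therefore meet $\mathfrak l_1$.

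Each $N\in\mathfrak l_1$ is $\hat T$-conjugate to $qN$. So each of these orbits contributes a subset of dimension $\dim\hat B$ to the zero locus in $\hat B\times\mathfrak n$. The subsets are disjoint, so the zero locus has dimension greater than $\dim\hat B$. The equations are thus not a regular sequence at some point, and $H^{-1}(K_\emptyset)\ne0$.

Let $\beta$ be a weight of $H^{-1}(K_\emptyset)$. Choose $\lambda$ so regular that Lemma 6.1 applies and $\lambda-\beta$ is regular dominant. For $b=\varpi^{\lambda-\beta}$ we have $J=\emptyset$. Theorem 1.1 then gives $\mathrm{gr}^W_{-2a}\mathbb H_{2a+1}(\lambda,b)\ne0$ for some $a$. ∎

### 6.4. Proof of Theorem 1.2(3)

By parts (1) and (2), it suffices to prove the following for $G=\mathrm{PGL}_n$.

(a) *Every irreducible subquotient of $H_*(X_{\le\lambda}(b),\mathrm{IC}_\lambda)$ has nonzero $I_b^+$-invariants.*

Pull back to the affine flag variety. This is a flag bundle, so our homology is a direct summand of the homology of the preimage. The preimage is stratified by the varieties $X_x(b)$ for $x\in\tilde W$. On each of them the coefficients have constant cohomology sheaves.

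By the reduction method [He], in the form of [HNY, §3.5], each stratum decomposes into pieces $J_b(F)\times^QY'$. Here $Q$ is a parahoric subgroup, and $Y'$ is an iterated $\mathbb A^1$- and $\mathbb G_m$-fibration over a classical Deligne–Lusztig variety. So every irreducible subquotient occurs in a representation compactly induced from a unipotent representation of some $Q$.

The group $J_b$ is an inner form of a Levi subgroup of $\mathrm{PGL}_n$. Up to center, the reductive quotient of $Q$ is thus a product of general linear groups over finite fields. All its unipotent representations have Borel-fixed vectors. The induced representation is therefore generated by its Iwahori-fixed vectors. By [Bo], all its irreducible subquotients have such vectors. ∎

### 6.5. Proof of Theorem 1.3

Here $J=\emptyset$ and
$$\beta=\lambda-\nu=2\alpha_1^\vee+2\alpha_2^\vee+4\alpha_3^\vee+2\alpha_4^\vee+2\alpha_5^\vee.$$
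So $d=12$, and Lemma 6.1 applies. It suffices to show that $H^{-1}(K_{\emptyset,8})$ has a nonzero vector of weight $\beta$.

Use the grading of type $A_5$ from §6.3. Choose $s\in\hat T$ acting on $\mathfrak l_i$ by $q^i$, and write $\hat B=\hat B_0\ltimes U'$. The weight spaces of $K_\emptyset$ are finite $\mathcal O(\hat T)$-modules, and we complete them at $s$.

Near $s$, we can write $g=u\,s\exp(\xi)\,u^{-1}$ uniquely, with $u\in U'$ and $\xi\in\mathfrak b_0$. Replace $N$ by $\mathrm{Ad}(u)N$. The equations then eliminate the components of $N$ of degree other than $1$. Up to an invertible matrix, the remaining equation is $[\xi,N]=0$ on $\mathfrak b_0\times\mathfrak l_1$. So the completed complex is quasi-isomorphic to the completed Koszul complex of this equation, tensored with $\mathcal O(U')$.

The map $\xi\mapsto[\xi,N]$ is given by an $8\times7$ matrix that is linear in $N$. It is injective for general $N$. Indeed, a general chain of linear maps between spaces of dimensions $1,2,2,1$ is the sum of two strings, of lengths $4$ and $2$. Its nonscalar endomorphisms do not preserve a general line in a middle space.

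Let $\Delta_k(N)$ be the maximal minors of this matrix, and let $\epsilon_k$ be the Koszul generators. Then
$$z=\sum_{k=1}^8(-1)^k\Delta_k(N)\,\epsilon_k$$
is a nonzero cycle with $m=8$. It is not a boundary, because all boundaries vanish at $\xi=0$. Its weight is the sum of the weights of $\mathfrak l_1^*$ minus $\alpha_2^\vee+\alpha_4^\vee$, which equals $\beta$. Theorem 1.1, with $a=4$ and $i=1$, gives the required class in $H_9$.

For the last assertion, write $\lambda$ as a sum of twelve minuscule coweights $\lambda_1,\dots,\lambda_{12}$. Let $\tilde X$ be the variety of chains $(x_0,\dots,x_{12})$ with $\mathrm{inv}(x_{k-1},x_k)=\lambda_k$ and $x_{12}=b\sigma x_0$. Suppose that $F/F_0$ is unramified of degree $12$. Then $\tilde X$ is, up to universal homeomorphism, a minuscule affine Deligne–Lusztig variety for $\mathrm{Res}_{F/F_0}\mathrm{GL}_6$.

The map $\tilde X\to X_{\le\lambda}(b)$ is a base change of the convolution map. So $\mathrm{IC}_\lambda$ is a direct summand of the direct image of the constant sheaf, and $H_9(\tilde X,\Lambda)\neq0$. A paving by affine spaces would force the odd homology to vanish. ∎
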